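\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{model}{Model}

\newcommand{\A}{\bm A}\newcommand{\B}{\bm B}\newcommand{\D}{\bm D}
\newcommand{\E}{\bm E}\newcommand{\F}{\bm F}\newcommand{\bH}{\bm H}
\newcommand{\I}{\bm I}\newcommand{\J}{\bm J}\newcommand{\M}{\bm M}
\newcommand{\N}{\bm N}\newcommand{\Q}{\bm Q}\newcommand{\R}{\bm R}
\newcommand{\bS}{\bm S}\newcommand{\bU}{\bm U}\newcommand{\V}{\bm V}
\newcommand{\W}{\bm W}\newcommand{\X}{\bm X}\newcommand{\Y}{\bm Y}
\newcommand{\Z}{\bm Z}\newcommand{\Del}{\bm\Delta}
\newcommand{\del}{\bm\delta}\newcommand{\q}{\bm q}\newcommand{\w}{\bm w}
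\newcommand{\x}{\bm x}\newcommand{\y}{\bm y}\newcommand{\z}{\bm z}
\newcommand{\bth}{\bm\theta}\newcommand{\bxi}{\bm\xi}
\newcommand{\PO}{\mathcal P_\Omega}\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\title{A Short Geometric Analysis of Matrix Completion\\ with Linearly Parameterized Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In matrix completion, structural knowledge about the unknown low-rank matrix can be encoded by letting its two factors depend linearly on a parameter. Chen, Li and Ma proved that, under their condition of correlated parametric factorization, every local minimum of the resulting regularized least squares objective is an accurate estimate. We give a short, self-contained proof of their theorem, with the same sampling rate, tuning ranges, probability and error bound. The proof rests on one scalar identity, applied entry by entry. It needs neither the restricted isometry of the sampling operator on a tangent space nor a bootstrap argument for the noise. The only imported tools are the scalar inequalities of Bernstein and Hoeffding and a net of the unit sphere.
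\end{abstract}

\section{Introduction}

Matrix completion is the task of estimating a matrix $\M^\star\in\mathbb R^{n_1\times n_2}$ of rank $r$ when its noisy version $\M=\M^\star+\N$ is seen only on a set $\Omega$ of positions. Often more than the rank is known: the matrix may be positive semidefinite or skew-symmetric, or its rows and columns may lie in given subspaces. \citet{CLM} treat these cases together by writing the estimate as $\X(\bth)\Y(\bth)^\top$, with factors linear in $\bth$, and minimizing $\tilde f(\bth)\coloneqq f(\X(\bth),\Y(\bth))$, where
\begin{equation}\label{eq:obj}
f(\X,\Y)\coloneqq\frac1{2p}\|\PO(\X\Y^\top-\M)\|_F^2+\frac18\|\X^\top\X-\Y^\top\Y\|_F^2
+\lambda\bigl(G_\alpha(\X)+G_\alpha(\Y)\bigr).
\end{equation}
Here $p\in(0,1]$ is the sampling rate, $\PO$ sets the entries outside $\Omega$ to zero, and $G_\alpha(\X)\coloneqq\sum_i(\|\x_i\|-\alpha)_+^4$ penalizes the long rows $\x_i$ of $\X$. Their main theorem bounds the estimation error at every local minimum of $\tilde f$. The purpose of this paper is to prove that theorem more simply.

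The original proof tests the optimality conditions in one direction and then draws on five outside results: two lemmas of \citet{GJZ}, a sampling inequality of \citet{CL}, the restricted isometry theorem of \citet{CR} on the tangent space at $\M^\star$, and a bound on the norm of a random graph. The isometry theorem concerns a space of dimension about $(n_1+n_2)r$, and its usual proofs rely on noncommutative concentration. The noise is treated by a bootstrap, in which several error quantities are bounded by the noise term and the noise term is then bounded by them.

We keep the test direction and change the analysis that follows it. Each entry of the residual is a sum $a+b+c$, with $a$ and $b$ linear and $c$ quadratic in the error of the factors. The earlier proofs keep $a+b$ together, which is how the tangent space enters. We use instead
\begin{equation}\label{eq:key}
(a+b+c)^2=a^2+b^2+2(a+c)(b+c)-c^2 .
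\end{equation}
This identity does two jobs.
\begin{itemize}
\item It removes the tangent space. Each of $a^2$ and $b^2$ involves only one row of the error, so their sampled sums are governed by $r\times r$ matrices, for which scalar concentration is enough. The other two terms give bilinear forms in the sampling matrix, and the regularizer absorbs them.
\item It removes the bootstrap. Summed over all entries, it produces a single quantity $\rho$ that controls the estimation error, the cost of the regularizer and the effect of the noise. The optimality conditions then read $\rho^2\leqslant(\text{noise level})\cdot\rho$.
\end{itemize}
The deterministic argument takes about two pages and invokes no outside lemma. The norm bound for random graphs is still needed. Its known proof is included in the appendix, so none of the five results above is assumed.

\subsection{Related Work}

The absence of spurious local minima in matrix completion was first proved by \citet{GLM}. The argument was simplified by \citet{GJZ}, sharpened by \citet{CL}, and extended to parameterized factors by \citet{CLM}. These last three papers are the closest to ours, and we know of no later simplification for this objective. The recent landscape theorem of \citet{McR} assumes a lower isometry which, as noted there, fails for matrix completion.

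Several ideas below are borrowed. The test direction and the weights $4$ and $-1$ on the two optimality conditions come from \citet{Jin} and \citet{GJZ}; their use under a linear parameterization, and the projection of the noise, come from \citet{CLM}. Stacking the factors to obtain a symmetric problem is standard \citep{Tu,ZL,GJZ}. Inequality \eqref{eq:gram} is equivalent to part of \citet[Lemma~6]{GJZ}, and \eqref{eq:reg} is a variant of the regularizer estimates in \citet{GJZ} and \citet{CL}. The tensor product bound behind \eqref{eq:samp} is the sampling inequality of \citet{CL}. Each is derived here in a few lines.

The idea that a spectral gap and a condition on $r\times r$ Gram matrices can replace the tangent space theorem is due to \citet{BJ}, who studied nuclear norm minimization. \citet{LLR} use such a pair of conditions for alternating minimization. Our contribution is the route through \eqref{eq:key} and $\rho$, which leads directly from two conditions of this kind to the error bound at every local minimum.

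\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row. Matrices carry the trace inner product. The orthogonal projector onto the column space of $\A$ is $\bm P_{\A}$. An all-ones matrix is written $\J$, and $\bm\Omega$ is the $0$--$1$ indicator matrix of $\Omega$. Finally, $n\coloneqq n_1+n_2$, and $n_{\min}$ and $n_{\max}$ are the smaller and the larger of $n_1,n_2$.

\subsection{Organization of the Paper}

Section~\ref{sec:main} states the theorem and a deterministic version of it. Section~\ref{sec:proofs} proves both, and Section~\ref{sec:disc} contains closing remarks. Appendix~\ref{app} proves the norm bound for random graphs.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

The hypotheses and the sampling models are those of \citet{CLM}.

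\begin{assumption}[Linearity]\label{ass:lin}
The maps $\X(\cdot):\mathbb R^d\to\mathbb R^{n_1\times r}$ and $\Y(\cdot):\mathbb R^d\to\mathbb R^{n_2\times r}$ are linear.
\end{assumption}

\begin{assumption}[Correlated parametric factorization]\label{ass:cpf}
Every $\bth\in\mathbb R^d$ admits a $\bxi\in\mathbb R^d$ with
\[
\X(\bxi)\Y(\bxi)^\top=\M^\star,\quad
\X(\bxi)^\top\X(\bxi)=\Y(\bxi)^\top\Y(\bxi),\quad
\X(\bth)^\top\X(\bxi)+\Y(\bth)^\top\Y(\bxi)\succeq\bm0 ,
\]
where $\succeq\bm0$ means symmetric and positive semidefinite.
\end{assumption}

\begin{model}\label{mod:1}
The positions $(i,j)$ belong to $\Omega$ independently, each with probability $p$.
\end{model}

\begin{model}\label{mod:2}
Here $n_1=n_2$, and $\Omega$ is symmetric and avoids the diagonal. The positions $(i,j)$ with $i<j$ belong to $\Omega$ independently, each with probability $p$.
\end{model}

\subsection{The Meta-Theorem}

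Fix a reduced singular value decomposition $\M^\star=\bU^\star\bm\Lambda\V^{\star\top}$, with singular values $\sigma_1\geqslant\dots\geqslant\sigma_r>0$. The condition number, the incoherence and the noise level are
\begin{gather*}
\kappa\coloneqq\sigma_1/\sigma_r\geqslant1,\qquad
\mu\coloneqq\max\Bigl\{\frac{n_1}r\|\bU^\star\|_{2,\infty}^2,\ \frac{n_2}r\|\V^\star\|_{2,\infty}^2\Bigr\}\geqslant1,\\
\psi\coloneqq\sup_{\bth_1,\bth_2\in\mathbb R^d}\|\bm P_{\X(\bth_1)}\PO(\N)\bm P_{\Y(\bth_2)}\|.
\end{gather*}
The following is Theorem~2.1 of \citet{CLM}, with explicit constants.

\begin{theorem}\label{thm:main}
Fix constants $C_2\geqslant900$ and $C_1\geqslant10^{14}C_2^6$. Let Assumptions~\ref{ass:lin} and~\ref{ass:cpf} hold, let $\Omega$ follow Model~\ref{mod:1} or~\ref{mod:2}, and suppose that
\begin{gather}
p\geqslant C_1\max\Bigl\{\frac{\mu r\log n_{\max}}{n_{\min}},\ \frac{n_{\max}\mu^2r^2\kappa^2}{n_{\min}^2}\Bigr\},\label{eq:rate}\\
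C_2\sqrt{\frac{n_{\max}}p}\leqslant\lambda\leqslant10C_2\sqrt{\frac{n_{\max}}p},\qquad
C_2\sqrt{\frac{\mu r\sigma_1}{n_{\min}}}\leqslant\alpha\leqslant10C_2\sqrt{\frac{\mu r\sigma_1}{n_{\min}}}.\label{eq:tuning}
\end{gather}
With probability at least $1-(n_1+n_2)^{-3}$, all local minima $\bth$ of $\tilde f$ obey
\begin{equation}\label{eq:bound}
\|\X(\bth)\Y(\bth)^\top-\M^\star\|_F^2\leqslant\frac{C_3\,r}{p^2}\,\psi^2,\qquad C_3=140^2 .
\end{equation}
On this event, if $\N=\bm0$, every local minimum recovers $\M^\star$ exactly.
\end{theorem}

To isolate what is required of $\Omega$, put
\[
\bH\coloneqq\begin{bmatrix}\bm0&p^{-1}\bm\Omega-\J\\(p^{-1}\bm\Omega-\J)^\top&\bm0\end{bmatrix},\qquad
\Q\coloneqq\begin{bmatrix}\bU^\star\\\V^\star\end{bmatrix},\qquad
\A_i\coloneqq\sum_{j=1}^nH_{ij}\,\q_j\q_j^\top\in\mathbb R^{r\times r},
\]
where $\q_1,\dots,\q_n$ are the rows of $\Q$. Note that $\Q^\top\Q=2\I$ and $\|\q_j\|^2\leqslant\mu r/n_{\min}$.

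\begin{proposition}\label{prop:det}
Let Assumptions~\ref{ass:lin} and~\ref{ass:cpf} hold, and let $\Omega$ be any set of positions. If
\begin{equation}\label{eq:det}
\max_i\|\A_i\|\leqslant0.02,\qquad 3\|\bH\|\leqslant\lambda,\qquad
\alpha\geqslant\sqrt{\mu r\sigma_1/n_{\min}},\qquad\lambda\alpha^2\leqslant10^{-4}\sigma_r,
\end{equation}
then \eqref{eq:bound} holds at every $\bth$ with $\nabla\tilde f(\bth)=\bm0$ and $\nabla^2\tilde f(\bth)\succeq\bm0$.
\end{proposition}

Since $\tilde f$ is twice continuously differentiable, the proposition covers all local minima.

\section{Proofs}\label{sec:proofs}

We first restrict the objective to a line, then prove Proposition~\ref{prop:det}, and finally check that \eqref{eq:det} holds with high probability.

\subsection{An Auxiliary Function}

Let $\bth$ be as in Proposition~\ref{prop:det}, and take $\bxi$ from Assumption~\ref{ass:cpf}. Write $\bU=\X(\bxi)$, $\V=\Y(\bxi)$ and
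\[
\Z=\begin{bmatrix}\X(\bth)\\\Y(\bth)\end{bmatrix},\qquad
\W=\begin{bmatrix}\bU\\\V\end{bmatrix},\qquad
\Del=\Z-\W=\begin{bmatrix}\Del_X\\\Del_Y\end{bmatrix},
\]
with rows $\z_i$, $\w_i$ and $\del_i$. By assumption, $\Z^\top\W\succeq\bm0$. Also $(\bU\bU^\top)^2=\bU\V^\top\V\bU^\top=\M^\star\M^{\star\top}$, and taking positive semidefinite square roots gives $\bU\bU^\top=\bU^\star\bm\Lambda\bU^{\star\top}$. The same argument applies to $\V$, so $\W\W^\top=\Q\bm\Lambda\Q^\top$. Comparing the diagonals, the nonzero eigenvalues and the column spaces of the two sides, we get
\begin{equation}\label{eq:W}
\|\w_i\|\leqslant\alpha,\qquad\W^\top\W\succeq2\sigma_r\I,\qquad
\W=\Q\R\ \text{ for some }\R\in\mathbb R^{r\times r}.
\end{equation}

Let $\phi(t)\coloneqq\tilde f(\bxi+t(\bth-\bxi))$. By linearity, the stacked factor at time $t$ is $\Z_t=\W+t\Del$. Put $\E_t=\Z_t\Z_t^\top-\W\W^\top$. Its upper right block
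\begin{equation}\label{eq:F}
\F_t=t\,\Del_X\V^\top+t\,\bU\Del_Y^\top+t^2\Del_X\Del_Y^\top
\end{equation}
is the estimation error at time $t$, so we must bound $\|\F_1\|_F$. Let $\bS=\diag(\I_{n_1},-\I_{n_2})$, so that $\W^\top\bS\W=\bm0$. Computing $\tr(\bS\E_t\bS\E_t)$ once by blocks and once by expanding $\E_t$ gives
\[
\|\E_t\|_F^2-4\|\F_t\|_F^2=\|\Z_t^\top\bS\Z_t\|_F^2-2t^2\|\W^\top\bS\Del\|_F^2 .
\]
The second term of \eqref{eq:obj} is $\frac18\|\Z_t^\top\bS\Z_t\|_F^2$, and $\sum_{i,j}H_{ij}(\E_t)_{ij}^2=\frac2p\|\PO(\F_t)\|_F^2-2\|\F_t\|_F^2$. Hence, up to an additive constant,
\begin{equation}\label{eq:phi}
\phi(t)=\frac18\sum_{i,j}(1+2H_{ij})(\E_t)_{ij}^2+\frac{t^2}4\|\W^\top\bS\Del\|_F^2
+\lambda G_\alpha(\Z_t)-\frac1p\ip{\PO(\N)}{\F_t}.
\end{equation}

For a function $h$ of $t$, define $\K[h]\coloneqq4h'(1)-h''(1)$. The conditions on $\bth$ give $\K[\phi]\leqslant0$. The linear map $\K$ sends $t,t^2,t^3,t^4$ to $4,6,6,4$. Now $(\E_t)_{ij}=t(a+b)+t^2c$, where
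\[
a=\ip{\del_i}{\w_j},\quad b=\ip{\w_i}{\del_j},\quad c=\ip{\del_i}{\del_j},\qquad
a+c=\ip{\del_i}{\z_j},\quad b+c=\ip{\z_i}{\del_j}.
\]
By \eqref{eq:key},
\[
\K\bigl[(\E_t)_{ij}^2\bigr]=6(a+b+c)^2-2c^2=6a^2+6b^2+12(a+c)(b+c)-8c^2 .
\]
Exchanging $i$ and $j$ exchanges $a$ and $b$. The sum of the last display against a symmetric weight matrix $\bm\Gamma$ is therefore $4T(\bm\Gamma)$, where
\[
T(\bm\Gamma)\coloneqq\sum_{i,j}\Gamma_{ij}\Bigl(3\ip{\del_i}{\w_j}^2+3\ip{\del_i}{\z_j}\ip{\z_i}{\del_j}-2\ip{\del_i}{\del_j}^2\Bigr).
\]
Apply $\K$ to \eqref{eq:phi} and drop the nonnegative contribution of the second term:
\begin{equation}\label{eq:master}
\frac12T(\J)+T(\bH)+\lambda\K[G_\alpha(\Z_t)]\leqslant\frac1p\K\bigl[\ip{\PO(\N)}{\F_t}\bigr].
\end{equation}

\subsection{Proof of Proposition~\ref{prop:det}}

We bound the four terms of \eqref{eq:master} by means of
\[
\rho\coloneqq\bigl(\|\Del\W^\top\|_F^2+\|\Del^\top\Z\|_F^2\bigr)^{1/2},\qquad
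\tau_i\coloneqq(\|\z_i\|-\alpha)_++2\alpha .
\]
Since $\|\w_i\|\leqslant\alpha$, both $\|\z_i\|$ and $\|\del_i\|$ are at most $\tau_i$.

\paragraph{The fully observed term.}
Let $\D=\Del^\top\Del$. The matrix $\Del^\top\Z=\Z^\top\Z-\W^\top\Z$ is symmetric, so $\sum_{i,j}\ip{\del_i}{\z_j}\ip{\z_i}{\del_j}=\tr\bigl((\Del^\top\Z)^2\bigr)=\|\Del^\top\Z\|_F^2$. Thus $T(\J)=3\rho^2-2\|\D\|_F^2$, and summing \eqref{eq:key} gives $\|\E_1\|_F^2=2\rho^2-\|\D\|_F^2$. Both $\D$ and $\Z^\top\W=\W^\top\W+\Del^\top\Z-\D$ are positive semidefinite, whence
\begin{equation}\label{eq:gram}
0\leqslant\ip{\D}{\Z^\top\W}=\|\Del\W^\top\|_F^2+\ip{\D}{\Del^\top\Z}-\|\D\|_F^2\leqslant\rho^2-\tfrac34\|\D\|_F^2 .
\end{equation}
The last step uses $xy\leqslant x^2/4+y^2$. As $2\|\F_1\|_F^2\leqslant\|\E_1\|_F^2$, we conclude that
\begin{equation}\label{eq:pop}
T(\J)\geqslant\rho^2/3,\qquad\|\F_1\|_F\leqslant\rho .
\end{equation}

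\paragraph{The sampling term.}
Because $\W=\Q\R$ and $\Q^\top\Q=2\I$, the first part of $T(\bH)$ equals
\[
3\sum_i(\R\del_i)^\top\A_i(\R\del_i)\geqslant-0.06\sum_i\|\R\del_i\|^2=-0.03\|\Del\W^\top\|_F^2 .
\]
For the other two parts, note that vectors $\x_i,\y_j$ of any common dimension satisfy
\[
\Bigl|\sum_{i,j}H_{ij}\ip{\x_i}{\y_j}\Bigr|\leqslant\|\bH\|\Bigl(\sum_i\|\x_i\|^2\Bigr)^{1/2}\Bigl(\sum_j\|\y_j\|^2\Bigr)^{1/2},
\]
as one sees by stacking them into two matrices. Take $(\x_i,\y_j)=(\del_i\otimes\z_i,\ \z_j\otimes\del_j)$, and then $(\x_i,\y_j)=(\del_i\otimes\del_i,\ \del_j\otimes\del_j)$. In both cases $\|\x_i\|=\|\y_i\|\leqslant\tau_i\|\del_i\|$. Therefore
\begin{equation}\label{eq:samp}
T(\bH)\geqslant-0.03\rho^2-5\|\bH\|\sum_i\tau_i^2\|\del_i\|^2 .
\end{equation}

\paragraph{The regularizer.}
Fix a row and omit its index. Let $g(t)=(\|\w+t\del\|-\alpha)_+^4$ and $s=(\|\z\|-\alpha)_+=\tau-2\alpha$. If $s>0$, then $u\coloneqq\ip{\z}{\del}/\|\z\|$ satisfies $s\leqslant\|\z\|-\|\w\|\leqslant u\leqslant\|\del\|$, and so
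\[
g'(1)=4s^3u\geqslant4s^4,\qquad
g''(1)=12s^2u^2+\frac{4s^3}{\|\z\|}\bigl(\|\del\|^2-u^2\bigr)\leqslant12s^2\|\del\|^2 .
\]
If $s=0$, both derivatives vanish. In either case
\[
\K[g]\geqslant16s^4-12s^2\|\del\|^2\geqslant(20s^2-16\tau^2)\|\del\|^2\geqslant(2\tau^2-720\alpha^2)\|\del\|^2 .
\]
The second inequality follows from $(s^2-\|\del\|^2)^2\geqslant0$ and $\|\del\|\leqslant\tau$, and the third from $(\tau-20\alpha)^2\geqslant0$. By \eqref{eq:W}, $2\sigma_r\|\Del\|_F^2\leqslant\rho^2$. Summing over the rows and using $\lambda\alpha^2\leqslant10^{-4}\sigma_r$, we obtain
\begin{equation}\label{eq:reg}
\lambda\K[G_\alpha(\Z_t)]\geqslant2\lambda\sum_i\tau_i^2\|\del_i\|^2-0.036\rho^2 .
\end{equation}

\paragraph{The noise.}
Each of $\Del_X\V^\top$, $\bU\Del_Y^\top$ and $\Del_X\Del_Y^\top$ has Frobenius norm at most $\rho$. Indeed, the first two are blocks of $\Del\W^\top$ and of its transpose, and $2\|\Del_X\Del_Y^\top\|_F^2\leqslant\|\D\|_F^2\leqslant\frac43\rho^2$ by \eqref{eq:gram}. By linearity, each has the form $\B=\X(\bth_1)\Y(\bth_2)^\top$. Such a matrix has rank at most $r$, so
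\[
\ip{\PO(\N)}{\B}=\ip{\bm P_{\X(\bth_1)}\PO(\N)\bm P_{\Y(\bth_2)}}{\B}\leqslant\psi\sqrt r\,\|\B\|_F .
\]
By \eqref{eq:F}, the right side of \eqref{eq:master} is at most $(4+4+6)\sqrt r\,\psi\rho/p$.

\paragraph{Conclusion.}
Insert this bound, \eqref{eq:pop}, \eqref{eq:samp} and \eqref{eq:reg} into \eqref{eq:master}. Since $2\lambda\geqslant5\|\bH\|$, the sums over the rows can be discarded, leaving
\[
\frac{\rho^2}{10}\leqslant\Bigl(\frac16-0.03-0.036\Bigr)\rho^2\leqslant\frac{14\sqrt r\,\psi}p\,\rho .
\]
Hence $\|\F_1\|_F\leqslant\rho\leqslant140\sqrt r\,\psi/p$, which is \eqref{eq:bound}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We use three textbook facts. Let $S$ be a sum of independent centered real variables, and let $u>0$. Bernstein's inequality says that $\mathbb P[|S|>u]\leqslant2\exp(-u^2/(2v+2\beta u/3))$ if the summands are bounded by $\beta$ in absolute value and have total variance at most $v$. Hoeffding's inequality says that $\mathbb P[|S|>u]\leqslant2\exp(-2u^2/\sum_j\ell_j^2)$ if they lie in intervals of lengths $\ell_j$ \citep[Chapter~2]{BLM}. Finally, the unit sphere of $\mathbb R^m$ has a $\frac14$-net of at most $9^m$ points, and the norm of a symmetric matrix $\A$ is at most twice the maximum of $|\x^\top\A\x|$ over this net \citep[Lemmas~5.2 and~5.4]{Ver}. So a random symmetric $m\times m$ matrix satisfies
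\begin{equation}\label{eq:net}
\mathbb P\bigl[\|\A\|>2u\bigr]\leqslant9^m\sup_{\|\x\|=1}\mathbb P\bigl[|\x^\top\A\x|>u\bigr].
\end{equation}
We also need the standard norm bound for random graphs \citep{FO,BvH}. Appendix~\ref{app} proves it in the following form.

\begin{lemma}\label{lem:graph}
Let $\bm\Xi$ be a symmetric $m\times m$ matrix with zero diagonal. Suppose its entries above the diagonal are independent and centered, with $|\Xi_{ij}|\leqslant1$ and $\mathbb E\,\Xi_{ij}^2\leqslant p$. Then $\mathbb P[\|\bm\Xi\|>150\sqrt k]\leqslant2me^{-2k}$ for every integer $k\geqslant mp$.
\end{lemma}

It suffices to verify \eqref{eq:det}. Put $L=\max\{r,\log n_{\max}\}$ and $\beta=\mu r/(pn_{\min})$. By \eqref{eq:rate} and $n\leqslant2n_{\max}$,
\[
n_{\min}p\geqslant1/\beta\geqslant C_1L,\qquad 2n\,9^re^{-11L}\leqslant\tfrac12n^{-3}.
\]

\paragraph{The matrices $\A_i$.}
In both models the entries within one row of $\bH$ are independent. For a unit vector $\x$, the summands of
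\[
\x^\top(\A_i-\mathbb E\A_i)\x=\sum_j(H_{ij}-\mathbb EH_{ij})\ip{\q_j}{\x}^2
\]
are bounded by $\beta$ and have total variance at most $p^{-1}\sum_j\ip{\q_j}{\x}^4\leqslant2\beta$. With $u=0.005$, Bernstein's bound is at most $2e^{-u^2/(5\beta)}\leqslant2e^{-11L}$. By \eqref{eq:net} and a union bound, $\max_i\|\A_i-\mathbb E\A_i\|\leqslant0.01$ outside an event of probability at most $\frac12n^{-3}$. The mean $\mathbb E\A_i$ vanishes in Model~\ref{mod:1}. In Model~\ref{mod:2} it is a single term $-\q_j\q_j^\top$, coming from the missing diagonal, and has norm at most $\beta\leqslant0.01$. Thus $\max_i\|\A_i\|\leqslant0.02$.

\paragraph{The matrix $\bH$.}
Take $\bm\Xi=p\bH$ in Model~\ref{mod:1} and $\bm\Xi=\bm\Omega-p(\J-\I)$ in Model~\ref{mod:2}. In both cases $\|\bH\|\leqslant\|\bm\Xi\|/p+1$. Apply Lemma~\ref{lem:graph} with $k=\lceil np\rceil$, noting that $11L\leqslant k\leqslant3n_{\max}p$. Outside another event of probability at most $\frac12n^{-3}$,
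\[
\|\bH\|\leqslant150\sqrt{3n_{\max}/p}+1\leqslant300\sqrt{n_{\max}/p}\leqslant\lambda/3 .
\]

\paragraph{The tuning parameters.}
The lower bound on $\alpha$ follows from \eqref{eq:tuning}. By \eqref{eq:tuning} and \eqref{eq:rate},
\[
\lambda\alpha^2\leqslant10^3C_2^3\,\sigma_r\sqrt{\frac{n_{\max}\mu^2r^2\kappa^2}{p\,n_{\min}^2}}
\leqslant\frac{10^3C_2^3}{\sqrt{C_1}}\,\sigma_r\leqslant10^{-4}\sigma_r .
\]
So \eqref{eq:det} holds with probability at least $1-n^{-3}$, and Proposition~\ref{prop:det} completes the proof.\qed

\section{Discussion}\label{sec:disc}

The argument reduces the meta-theorem of \citet{CLM} to two properties of the sampling pattern: a bound on $\|\bH\|$ and a bound on $n$ matrices of size $r\times r$. Neither involves the noise or the parameterization. One event therefore serves for all noise matrices and all admissible parameterizations, including the subspace-constrained and skew-symmetric ones for which those authors verified Assumption~\ref{ass:cpf}. Since the second property is checked one row at a time, the symmetry in Model~\ref{mod:2} calls for no separate concentration argument.

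We have not improved the order of the sampling rate or optimized the constants. The term of order $r^2$ in \eqref{eq:rate} arises from the two requirements $\lambda\geqslant3\|\bH\|$ and $\lambda\alpha^2\leqslant10^{-4}\sigma_r$. That same term pays for the factor $9^r$ in the net argument, which is why scalar concentration suffices.

\appendix
\section{Proof of Lemma~\ref{lem:graph}}\label{app}

\citet{CLM} quote this kind of bound from the literature, and the proof below is not new. It is the moment comparison of \citet{BvH}, with an asymmetric comparison law in place of symmetrization, as in \citet{LvHY}.

Expand $\mathbb E\tr\bm\Xi^{2k}$ as a sum over closed walks of length $2k$ in the complete graph without loops. Only walks that use each of their edges at least twice contribute. If such a walk visits $v$ vertices, it has between $v-1$ and $k$ distinct edges. It contributes at most $p^{v-1}$, because $|\mathbb E\,\Xi_{ij}^\ell|\leqslant p\leqslant1$ for $\ell\geqslant2$. Let $c_v$ count these walks up to relabeling of the vertices, over an unlimited vertex set. Then
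\[
\mathbb E\|\bm\Xi\|^{2k}\leqslant\mathbb E\tr\bm\Xi^{2k}\leqslant\sum_{v\leqslant k+1}c_v\,m^vp^{v-1}\leqslant m\sum_{v\leqslant k+1}c_v\,k^{v-1}.
\]
Let $\B$ be a symmetric $2k\times2k$ matrix with zero diagonal, whose entries above the diagonal are independent and equal $2$ or $-1$ with probabilities $\frac13$ and $\frac23$. These entries are centered, and all their moments of order $\ell\geqslant2$ are at least $1$. The same expansion gives
\[
2k\,\mathbb E\|\B\|^{2k}\geqslant\mathbb E\tr\B^{2k}\geqslant\sum_{v\leqslant k+1}c_v\,2k(2k-1)\cdots(2k-v+1)\geqslant2k\sum_{v\leqslant k+1}c_v\,k^{v-1}.
\]
Hence $\mathbb E\|\bm\Xi\|^{2k}\leqslant m\,\mathbb E\|\B\|^{2k}$.

For a unit vector $\x$, the summands of $\x^\top\B\x=\sum_{i<j}2x_ix_jB_{ij}$ lie in intervals whose squared lengths add up to at most $18$. Hoeffding's inequality and \eqref{eq:net} give $\mathbb P[\|\B\|^2>u]\leqslant2\cdot81^ke^{-u/36}$. Integrating against $ku^{k-1}\,du$ yields $\mathbb E\|\B\|^{2k}\leqslant2\cdot81^k36^kk!\leqslant2(54\sqrt k)^{2k}$. By Markov's inequality, $\mathbb P[\|\bm\Xi\|>150\sqrt k]\leqslant2m(54/150)^{2k}\leqslant2me^{-2k}$.\qed

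\end{document}
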